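\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
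\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\Mov}{\overline{\mathrm{Mov}}}

\title[Finiteness of Fourier--Mukai partners]{Finiteness of Fourier--Mukai partners for varieties with big tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $X$ is a smooth complex projective variety such that some tensor bundle $T_X^{\otimes a}\otimes\Omega_X^{\otimes b}$ contains a big line bundle, we show that $X$ has only finitely many Fourier--Mukai partners and that all of them are K-equivalent to $X$. Neither $K_X$ nor $-K_X$ needs to be pseudoeffective. This follows from a more general criterion involving the stability of $\Omega_X$ with respect to movable curves. Next, we apply the criterion to varieties with big tangent bundle and to Fano fibrations over varieties of general type. Finally, for $S$ of general type and positive dimension, we prove that Kawamata's finiteness conjecture holds for every smooth model of $S\times\mbP^r$ if and only if $r\leq 1$.
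\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety. A \emph{Fourier--Mukai partner} of $X$ is a smooth projective variety whose bounded derived category of coherent sheaves is equivalent to that of $X$. Bondal and Orlov \cite{BO01} proved that $X$ is its own only partner if $K_X$ or $-K_X$ is ample. For other varieties, the amount of information lost in passing to the derived category is measured by two questions:
\begin{itemize}
\item Is every partner of $X$ birational, or even K-equivalent, to $X$?
\item Does $X$ have only finitely many partners up to isomorphism?
\end{itemize}
Kawamata conjectured that the second question always has a positive answer \cite[Conjecture 1.5]{Kaw02}.

Let us recall what is known. There are at most countably many partners \cite{AT09}. There are finitely many for surfaces \cite{BM01}, \cite{Kaw02} and for abelian varieties \cite{Orl02}, \cite{Fav12}. If $K_X$ or $-K_X$ is big, all partners are K-equivalent to $X$ \cite{Kaw02}. Together with the finiteness of minimal models \cite{BCHM}, this gives the conjecture for minimal varieties of general type. On the other hand, Lesieutre \cite{Les15} found a rational threefold with infinitely many partners. The problem is therefore to determine for which varieties finiteness holds, and what causes it to fail.

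The classical methods rest on the Serre functor. They draw their information from the positivity of $\pm K_X$ or from sections of its multiples; see also \cite{Tod06}. This leaves out many uniruled varieties. Already on the product of $\mbP^1$ with a variety of general type, neither $K_X$ nor $-K_X$ is pseudoeffective. The aim of this article is to replace the canonical bundle by the whole cotangent bundle. We call a nonzero movable curve class $\gamma$ a \emph{Calabi--Yau class} if $\Omega_X$ is semistable of slope zero with respect to $\gamma$. We call it \emph{peripheral} if moreover it is orthogonal to a nonzero class in the closed cone of movable divisors. The basic example is the class of a complete intersection curve in a general fiber of a Calabi--Yau fibration. Our main result says that, unless $K_X\equiv 0$, a negative answer to either question forces such a class to exist.

\begin{theorem}\label{main}
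Let $X$ be a smooth projective variety such that $K_X\not\equiv 0$ and $X$ has no peripheral Calabi--Yau class. Then
\begin{enumerate}
\item every Fourier--Mukai partner of $X$ is K-equivalent to $X$, and
\item $X$ has only finitely many Fourier--Mukai partners up to isomorphism.
\end{enumerate}
\end{theorem}

Part (2) is deduced from part (1) and the following purely birational statement. Here models are counted together with their birational maps from $X$.

\begin{theorem}\label{Kintro}
A smooth projective variety without peripheral Calabi--Yau classes has only finitely many smooth projective K-equivalent models.
\end{theorem}

The proof does not use the minimal model program. To a model $Y$ and a divisor $E$ over $X$ we attach an integral curve class on $X$, which compares orders of vanishing along $E$ on the two models. Since differential forms are regular on every smooth model, a sequence of such classes with $E$ of bounded discrepancy can go to infinity only in the direction of a peripheral Calabi--Yau class. If there is none, only finitely many classes occur, and $Y$ is determined by the way an ample divisor on $Y$ orders them. The principle that bounds on discrepancies control many models at once appears in the work of Han, Qi and Zhuang \cite{HQZ} on the general type minimal model program. Forms pulled back from the base of the maximal rationally connected fibration were used by Tran \cite{Tra26} to study sequences of flips. For part (1), we build on the analysis of supports of Fourier--Mukai kernels in \cite{Kaw02} and on Campana's quotient theorem \cite{Cam81}.

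We now turn to applications. We say that $X$ has \emph{big tensors} if $T_X^{\otimes a}\otimes\Omega_X^{\otimes b}$ contains a big line bundle as a subsheaf for some $a,b\geq 0$. This holds if $\pm K_X$ is big, but it is a much weaker condition.

\begin{theorem}\label{appl}
Let $X$ be a smooth projective variety of positive dimension. The conclusions of Theorems \ref{main} and \ref{Kintro} hold in each of the following cases:
\begin{enumerate}
\item $X$ has big tensors. This is the case if $T_X$ is big, or if $X$ carries a foliation $\mcF$, with arbitrary singularities, such that $cK_X-K_\mcF$ is big for some $c\in\mbQ$.
\item There is an almost holomorphic fibration from $X$ to a variety of general type whose very general fiber has big tensors, for example is Fano.
\item $X$ is birational to a conic bundle over a variety of general type.
\item $\rho(X)=2$ and neither $K_X$ nor $-K_X$ lies on the boundary of the pseudoeffective cone.
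\end{enumerate}
\end{theorem}

For instance, $\mbP(\mcO_S\oplus L)$ has finitely many partners for \emph{every} smooth projective variety $S$ and every ample line bundle $L$ on it; see Example \ref{cone}. We also obtain a reconstruction theorem for Fano fibrations; see Corollary \ref{recon}.

Case (3) concerns a whole birational class. Our last result shows that it does not extend to fibers of larger dimension.

\begin{theorem}\label{sharp}
Let $S$ be a smooth projective variety of general type with $\dim S\geq 1$, and let $r\geq 0$. Every smooth projective variety birational to $S\times\mbP^r$ has finitely many Fourier--Mukai partners if and only if $r\leq 1$.
\end{theorem}

We stress that the criterion of Theorem \ref{main} is sufficient but not necessary, as elliptic surfaces show. In particular, we do not settle the finiteness question for Calabi--Yau varieties or for Calabi--Yau fibrations.

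\section{Preliminaries}

We work over $\mbC$. Throughout, $X$ is a smooth projective variety of dimension $n\geq 1$, and divisors have integer coefficients.

\begin{definition}[Cones and slopes; see \cite{GKP}]
Let $N^1(X)$ and $N_1(X)$ be the real vector spaces of numerical classes of divisors and of curves. We fix a norm on each. We denote by $\Eff(X)\subset N^1(X)$ the pseudoeffective cone, and by $\Mov(X)\subset \Eff(X)$ the closed cone spanned by the linear systems without fixed components. A class $\gamma\in N_1(X)$ is \emph{movable} if it is nonnegative on $\Eff(X)$. A nonzero movable class is positive on big divisors, since these lie in the interior of $\Eff(X)$.

The \emph{slope} of a nonzero torsion free sheaf $\mcE$ with respect to a movable class $\gamma$ is $c_1(\mcE)\cdot\gamma/\rank\mcE$. The sheaf is \emph{$\gamma$-semistable} if no nonzero subsheaf has larger slope.
\end{definition}

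\begin{definition}[Calabi--Yau classes]
A nonzero movable class $\gamma\in N_1(X)$ is a \emph{Calabi--Yau class} if $K_X\cdot\gamma=0$ and $c_1(\mcG)\cdot\gamma\leq 0$ for every coherent subsheaf $\mcG\subset\Omega_X$. It is \emph{peripheral} if moreover $H\cdot\gamma=0$ for some nonzero $H\in\Mov(X)$.
\end{definition}

We need two results on semistability. The second follows from Miyaoka's generic semipositivity theorem.

\begin{theorem}[{\cite[Theorem 4.2]{GKP}}]\label{tensor}
Let $\gamma$ be a movable class on $X$. Then duals and reflexive tensor products of $\gamma$-semistable torsion free sheaves are $\gamma$-semistable.
\end{theorem}

\begin{theorem}[\cite{Miy87}]\label{miyaoka}
Let $F$ be a smooth projective variety of dimension $d\geq 1$ with $K_F\equiv 0$, and let $A$ be an ample divisor on $F$. Then $\Omega_F$ is semistable with respect to $A^{d-1}$.
\end{theorem}

\begin{definition}[Divisors over $X$; see \cite{KM98}]\label{defV}
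Let $p:W\to X$ be a birational morphism from a smooth projective variety and let $E\subset W$ be a prime divisor. We identify $E$ with its valuation. For a divisor $D$ on $X$, let $\ord_E(D)$ be the coefficient of $E$ in $p^*D$. The \emph{log discrepancy} $A_X(E)$ is one plus the coefficient of $E$ in $K_W-p^*K_X$. Thus, if a rational $n$-form has divisor $K$ on $X$, its order along $E$ on $W$ is
\begin{equation}\label{order}
\ord_E(K)+A_X(E)-1.
\end{equation}
We denote by $\mcV$ the set of all divisors $E$ over $X$ with $A_X(E)\leq n$.
\end{definition}

If $D\geq 0$, then $(X,cD)$ is log canonical for some $c>0$, so that $\ord_E(D)\leq A_X(E)/c$ for all $E$. Writing an arbitrary divisor as a difference of effective ones, we see that
\begin{equation}\label{bounded}
\sup_{E\in\mcV}|\ord_E(D)|<\infty\quad\text{for every divisor $D$ on $X$.}
\end{equation}

\begin{definition}[K-equivalent models]
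A \emph{K-equivalent model} of $X$ is a smooth projective variety $Y$ with a birational map $\phi:X\dashrightarrow Y$ such that $p^*K_X\equiv q^*K_Y$ for a common resolution $p:W\to X$, $q:W\to Y$. We identify two models $(Y,\phi)$ and $(Y',\phi')$ if $\phi'\circ\phi^{-1}$ is an isomorphism.
\end{definition}

In this situation the effective exceptional divisors $K_W-p^*K_X$ and $K_W-q^*K_Y$ are numerically equivalent. By the negativity lemma \cite[Lemma 3.39]{KM98}, applied to $p$ and to $q$, they are equal. Hence $A_X(E)=A_Y(E)$ for all $E$. An exceptional divisor over a smooth variety has log discrepancy at least $2$, so $\phi$ is an isomorphism in codimension one. We write $D_Y:=\phi_*D$ for a divisor $D$ on $X$. Strict transform identifies the linear systems $|D|$ and $|D_Y|$.

\begin{definition}
A dominant rational map $X\dashrightarrow S$ is an \emph{almost holomorphic fibration} if it restricts to a proper morphism with connected fibers $X^0\to S^0$ between dense open subsets. After shrinking $S^0$, we always assume that $S^0$ and this morphism are smooth. By a \emph{fiber} we mean a fiber of $X^0\to S^0$. It is a smooth projective variety with trivial normal bundle.
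\end{definition}

\begin{theorem}[{\cite{Cam81}, \cite[Theorem IV.4.16]{Kol96}}]\label{campana}
Let $Y$ be a projective variety and let $Z\subset X\times Y$ be a closed subset which surjects onto both factors and whose fibers $Z_y\subset X$ are connected. Call two points of $X$ equivalent if they are joined by a finite chain of sets $Z_y$. Then there is an almost holomorphic fibration of $X$ whose fibers are equivalence classes.
\end{theorem}

Finally, we recall the basic properties of derived equivalences, which are always taken to be exact and $\mbC$-linear. For $P\in D^b(X\times Y)$, let $\Phi_P:D^b(X)\to D^b(Y)$ be the integral functor with kernel $P$. The \emph{support} of a complex is the union of the supports of its cohomology sheaves. It is also the set of points at which the derived fiber is nonzero. In particular, the support of a derived tensor product is the intersection of the supports, and a complex has the same support as its derived dual.

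\begin{theorem}[{\cite{Orl97}, \cite{Kaw02}; see \cite[Sections 5.1 and 6.1]{Huy06}}]\label{FM}
Let $Y$ be a smooth projective variety and let $\Phi:D^b(X)\to D^b(Y)$ be an equivalence. Then $\dim Y=n$ and $\Phi\cong\Phi_P$ for some $P$. The set $Z=\Supp P$ has the following properties:
\begin{enumerate}
\item The kernel of $\Phi^{-1}$ is supported on the transpose of $Z$, and on all of it.
\item The fiber of $Z$ over $x\in X$ equals $\Supp\Phi(\mcO_x)$. It is nonempty and connected.
\item The pullbacks of $K_X$ and $K_Y$ have the same degree on every curve contained in $Z$.
\end{enumerate}
\end{theorem}

\section{Boundedness Theorem}

Let $Y$ be a K-equivalent model of $X$ and let $E$ be a divisor over $X$. For a divisor $D$ on $X$, put
\[
\ell_{Y,E}(D):=\ord_E(D_Y)-\ord_E(D).
\]
This is the coefficient of $E$ in $q^*D_Y-p^*D$ on a common resolution containing $E$. The latter divisor is $q$-exceptional. If $D\equiv 0$, it is also numerically trivial over $Y$, so it vanishes by the negativity lemma. Thus $\ell_{Y,E}$ defines an element of $N_1(X)$. It belongs to the lattice of classes which have integer degree on every divisor. Note that $\ell_{X,E}=0$.

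\begin{theorem}\label{bdd}
Suppose that $X$ has no peripheral Calabi--Yau class. Then the set
\[
\Sigma:=\{\ell_{Y,E}\mid Y\text{ a K-equivalent model of }X,\ E\in\mcV\}\subset N_1(X)
\]
is finite.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{ineq}
The following hold:
\begin{enumerate}
\item If $D$ is an effective divisor, then $\ell(D)$ is bounded from below for $\ell\in\Sigma$.
\item $\ell(K_X)=0$ for all $\ell\in\Sigma$.
\item If $\mcG\subset\Omega_X$ is a nonzero coherent subsheaf, then $\ell(c_1(\mcG))$ is bounded from above for $\ell\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\ell_{Y,E}$. If $D\geq 0$, then $D_Y\geq 0$, so $\ell(D)\geq-\ord_E(D)$. Thus (1) follows from \eqref{bounded}. For (2), compute the order of a rational $n$-form along $E$ by applying \eqref{order} on $X$ and on $Y$, and use $A_X(E)=A_Y(E)$.

We prove (3). Let $k$ be the rank of $\mcG$. The inclusion of $\mcG$ induces a nonzero map $\det\mcG\to\Omega^k_X$. Choose a nonzero rational section of the line bundle $\det\mcG$. Let $D$ be its divisor and let $\omega$ be its image, which is a rational $k$-form. Dividing $\omega$ by a local equation of $D$ gives a regular form on $X$. Next, choose a rational $(n-k)$-form $\eta$ with $\omega\wedge\eta\neq 0$, and a divisor $G\geq 0$ on $X$ such that $h\eta$ is regular for every local equation $h$ of $G$. Let $K$ be the divisor of $\omega\wedge\eta$ on $X$. None of these choices depends on $Y$ or $E$.

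Let $g$ be a local equation of $D_Y$ at the generic point of the center of $E$ on $Y$. Since $X$ and $Y$ are isomorphic in codimension one, $\omega/g$ is regular in codimension one near that point. It is therefore regular there, because $Y$ is smooth. Let $h$ be a local equation of $G$ at the generic point of the center of $E$ on $X$. Regular forms pull back to regular forms. So, on a common resolution containing $E$, the form $(\omega/g)\wedge(h\eta)$ is regular at the generic point of $E$. By \eqref{order}, this means that
\[
\ord_E(K)+A_X(E)-1-\ord_E(D_Y)+\ord_E(G)\geq 0.
\]
Hence $\ell(D)\leq n-1+\ord_E(K+G-D)$, and we conclude by \eqref{bounded}.
\end{proof}

\begin{lemma}\label{compare}
Let $Y$ and $Y'$ be K-equivalent models of $X$, and let $H$ be a divisor on $X$ such that $|H_Y|$ is basepoint free. Then
\[
\ell_{Y,E}(H)\leq\ell_{Y',E}(H)
\]
for every divisor $E$ over $X$. Equality holds if and only if the center of $E$ on $Y'$ is not contained in the base locus of $|H_{Y'}|$.
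\end{lemma}

\begin{proof}
For every $D\in|H|$ we have
\[
\ord_E(D_{Y'})=\ord_E(D_Y)+\ell_{Y',E}(H)-\ell_{Y,E}(H).
\]
The minimum of $\ord_E(D_Y)$ over $D\in|H|$ is zero, as $|H_Y|$ is basepoint free. Hence $\ell_{Y',E}(H)-\ell_{Y,E}(H)$ is the minimum of $\ord_E$ on $|H_{Y'}|$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdd}]
Suppose that $\Sigma$ is infinite. As it lies in a lattice, it contains a sequence $\ell_i=\ell_{Y_i,E_i}$ with $\|\ell_i\|\to\infty$. Passing to a subsequence, we may assume that $\ell_i/\|\ell_i\|$ converges to a class $\gamma$ of norm one. Divide the bounds of Lemma \ref{ineq} by $\|\ell_i\|$ and pass to the limit. Part (1) shows that $\gamma$ is movable. Parts (2) and (3) show that it is a Calabi--Yau class.

For each $i$, let $H_i$ be the strict transform on $X$ of a very ample divisor on $Y_i$. The system $|H_i|$ has no fixed component, so $H_i$ defines a nonzero class in $\Mov(X)$. Lemma \ref{compare} with $Y=Y_i$ and $Y'=X$ gives $\ell_i(H_i)\leq 0$. After passing to a further subsequence, $H_i/\|H_i\|$ converges to a nonzero class $H\in\Mov(X)$ with $H\cdot\gamma\leq 0$. Since $\gamma$ is movable, $H\cdot\gamma=0$. So $\gamma$ is peripheral, which is a contradiction.
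\end{proof}

\section{Finiteness of K-equivalent models}

In this section we prove Theorem \ref{Kintro}.

\begin{theorem}\label{Kfinite}
Suppose that $X$ has no peripheral Calabi--Yau class. Then $X$ has only finitely many K-equivalent models.
\end{theorem}

\begin{proof}
For each K-equivalent model $Y$, choose a divisor $H$ on $X$ such that $H_Y$ is very ample, and define
\[
\sigma_Y:\Sigma\times\Sigma\to\{-1,0,1\},\qquad \sigma_Y(\ell,\ell')=\sign\big(\ell(H)-\ell'(H)\big).
\]
By Theorem \ref{bdd}, there are only finitely many such functions. So it is enough to show that $\sigma_Y$ determines $Y$.

Suppose that $\sigma_Y=\sigma_{Y'}$, and let $H$ and $H'$ be the divisors chosen for $Y$ and $Y'$. Let $y'\in Y'$ be any closed point and let $E$ be the exceptional divisor of its blow up. Then $A_X(E)=A_{Y'}(E)=n$, so both $\ell:=\ell_{Y,E}$ and $\ell':=\ell_{Y',E}$ belong to $\Sigma$. Two applications of Lemma \ref{compare} give
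\[
\ell(H)-\ell'(H)\leq 0\leq\ell(H')-\ell'(H').
\]
These two numbers have the same sign, so both are zero. By the equality case of Lemma \ref{compare}, $y'$ is not a base point of $|H_{Y'}|$.

Thus $|H_{Y'}|$ is basepoint free. The morphism which it defines agrees, on a dense open set, with the birational map $Y'\dashrightarrow Y$ followed by the embedding given by $|H_Y|$. Hence $Y'\dashrightarrow Y$ is a morphism. By symmetry so is its inverse, and the two models coincide.
\end{proof}

\section{Supports of Fourier--Mukai kernels}

We now look at partners which are not K-equivalent to $X$. We will need the following statement in order to produce a Calabi--Yau class from such a partner.

\begin{proposition}\label{fibration}
Suppose that $X$ has a Fourier--Mukai partner $Y$ which is not K-equivalent to it. Then $X$ has an almost holomorphic fibration whose fibers $F$ satisfy $\dim F\geq 1$ and $K_F\equiv 0$.
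\end{proposition}

The base of the fibration is allowed to be a point. Our first lemma is contained in the arguments of \cite[Section 2]{Kaw02}; we recall the proof.

\begin{lemma}\label{finitefiber}
Let $\Phi_P:D^b(X)\to D^b(Y)$ be an equivalence. If some fiber of $\Supp P\to X$ is finite, then $X$ and $Y$ are K-equivalent.
\end{lemma}

\begin{proof}
By semicontinuity and Theorem \ref{FM}(2), there is a dense open set $U\subset X$ such that $\Phi_P(\mcO_x)$ is supported at a single point $g(x)$ for all $x\in U$. So there is a unique irreducible component $Z_0$ of $\Supp P$ which dominates $X$, and $Z_0\to X$ is birational.

Suppose that $g(x)=g(x')$. Then $\Phi_P(\mcO_x)^\vee\otimes\Phi_P(\mcO_{x'})$ is a nonzero complex supported at one point, so it has nonzero hypercohomology. As $\Phi_P$ is fully faithful, $\Hom(\mcO_x,\mcO_{x'}[i])\neq 0$ for some $i$, and hence $x=x'$. Thus $g$ is injective. Since $\dim Y=n$, the morphism $Z_0\to Y$ is birational as well. By Theorem \ref{FM}(3), the pullbacks of $K_X$ and $K_Y$ to a resolution of $Z_0$ are numerically equivalent.
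\end{proof}

The support of a composition of kernels can be much smaller than the composition of the supports, as the example of $\Phi^{-1}\circ\Phi$ shows. An ample twist prevents this cancellation.

\begin{lemma}\label{composition}
Let $X_1,X_2,X_3$ be smooth projective varieties, let $P\in D^b(X_1\times X_2)$ and $Q\in D^b(X_2\times X_3)$, and let $A$ be an ample line bundle on $X_2$. For $m\gg 0$, the functor $\Phi_Q\circ(A^{m}\otimes-)\circ\Phi_P$ has a kernel with support
\[
\{(x_1,x_3)\mid (x_1,x_2)\in\Supp P\text{ and }(x_2,x_3)\in\Supp Q\text{ for some }x_2\}.
\]
\end{lemma}

\begin{proof}
Let $p_{ij}$ and $p_2$ be the projections from $X_1\times X_2\times X_3$, and let $M$ be the derived tensor product $p_{12}^*P\otimes p_{23}^*Q$. The displayed set is $p_{13}(\Supp M)$, and the functor has kernel $Rp_{13*}(M\otimes p_2^*A^m)$. The line bundle $p_2^*A$ is ample over $X_1\times X_3$. So for $m\gg 0$ the finitely many nonzero sheaves $\mcH^i(M)\otimes p_2^*A^m$ are relatively globally generated and have no higher direct images. By the vanishing, the cohomology sheaves of the kernel are $p_{13*}(\mcH^i(M)\otimes p_2^*A^m)$. By the global generation, the support of this sheaf is $p_{13}(\Supp\mcH^i(M))$.
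\end{proof}

\begin{proof}[Proof of Proposition \ref{fibration}]
Let $\Phi_P:D^b(X)\to D^b(Y)$ be an equivalence and put $Z:=\Supp P$. By Theorem \ref{FM}, applied to $\Phi_P$ and to its inverse, $Z$ surjects onto both factors and its fibers $Z_y\subset X$ are connected. By Lemma \ref{finitefiber}, applied to the inverse, all the $Z_y$ have positive dimension.

For $k\geq 1$, let $R_k\subset X\times X$ be the closed set of pairs of points which are joined by a chain of $k$ sets $Z_y$. Lemma \ref{composition}, applied to $\Phi_P$ and its inverse, shows that $R_1$ is the support of the kernel of an autoequivalence of $D^b(X)$. Since $R_{k+1}$ is the composition of the relations $R_k$ and $R_1$, the same lemma shows inductively that this is true of every $R_k$.

Consider the fibration given by Theorem \ref{campana}. Let $F$ be a fiber and let $x\in F$. Then $F$ contains some $Z_y$, so $\dim F\geq 1$. The irreducible variety $\{x\}\times F$ is covered by the countably many closed sets $R_k$, so it is contained in one of them. If $C\subset F$ is a curve, Theorem \ref{FM}(3) applied to $\{x\}\times C\subset R_k$ gives $K_X\cdot C=0$. Hence $K_F=K_X|_F\equiv 0$.
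\end{proof}

\section{Finiteness of Fourier--Mukai partners}

In this section we prove Theorem \ref{main}. It remains to pass from fibrations to curve classes.

\begin{lemma}\label{CYclass}
Suppose that $X$ has an almost holomorphic fibration $\pi:X^0\to S^0$ whose fibers $F$ have dimension $d\geq 1$ and satisfy $K_F\equiv 0$. Then $X$ has a Calabi--Yau class. If $d<n$, it has a peripheral one.
\end{lemma}

\begin{proof}
Let $A$ be an ample divisor on $X$ and put $\gamma:=A^{d-1}\cdot F$. This class is nonzero and does not depend on the fiber $F$. It is movable, since a given effective divisor does not contain the general fiber. Clearly $K_X\cdot\gamma=0$.

Let $\mcG\subset\Omega_X$ be a coherent subsheaf. By generic flatness of $\mcG$ and $\Omega_X/\mcG$ over $S^0$, for general $F$ the sheaf $\mcG|_F$ is a subsheaf of $\Omega_X|_F$ with first Chern class $c_1(\mcG)|_F$. Consider the exact sequence
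\[
0\to\mcO_F^{\oplus(n-d)}\to\Omega_X|_F\to\Omega_F\to 0.
\]
By Theorem \ref{miyaoka}, $\Omega_X|_F$ is an extension of sheaves which are semistable of slope zero with respect to $(A|_F)^{d-1}$. Hence $c_1(\mcG)\cdot\gamma\leq 0$, and $\gamma$ is a Calabi--Yau class.

If $d<n$, choose a nonconstant rational function $u$ on $S^0$. Let $H$ be the divisor of zeros of $u\circ\pi$ on $X$. It is nonzero and moves in a pencil without fixed components. It is disjoint from the general fiber, so $H\cdot\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that some partner of $X$ is not K-equivalent to $X$, and consider the fibration of Proposition \ref{fibration}. Its fibers have dimension less than $n$, because $K_X\not\equiv 0$. Lemma \ref{CYclass} then produces a peripheral Calabi--Yau class, contrary to our assumption. This proves (1). Now (2) follows from Theorem \ref{Kfinite}.
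\end{proof}

\section{Fibrations over varieties of general type}

We now verify the hypothesis of Theorem \ref{main} in the cases listed in Theorem \ref{appl}.

\begin{theorem}\label{criterion}
Let $f:X\dashrightarrow S$ be an almost holomorphic fibration, where $S$ is a point or a smooth projective variety of general type. Suppose that the very general fiber is a point or has big tensors. Then $X$ has no Calabi--Yau class. In particular, $K_X\not\equiv 0$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and Lemma \ref{CYclass} with $d=n$. If the fibers are points, then $K_X$ is big and there is nothing to prove. So assume that they have positive dimension, and suppose that $\gamma$ is a Calabi--Yau class.

Let $\mcN\subset\Omega_X$ be the conormal sheaf of the foliation induced by $f$, that is, the saturated subsheaf which agrees with $f^*\Omega_S$ on $X^0$. Put $\mcQ:=\Omega_X/\mcN$. We call a divisor on $X$ \emph{vertical} if none of its components dominates $S$.

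\medskip
\emph{Step 1:} We have $c_1(\mcN)\cdot\gamma=0$, and $V\cdot\gamma=0$ for every vertical divisor $V$.

\medskip
We may assume that $\dim S\geq 1$. Since $f$ is defined outside a set of codimension two, we can pull back divisors by $f$. This preserves effectivity and linear equivalence. The differential of $f$ gives a nonzero map $\mcO_X(f^*K_S)\to\det\mcN$. Let $B$ be a very ample divisor on $S$, and choose $m>0$ such that $mK_S-B$ is linearly equivalent to an effective divisor. Then
\[
0\leq f^*B\cdot\gamma\leq m\,f^*K_S\cdot\gamma\leq m\,c_1(\mcN)\cdot\gamma\leq 0,
\]
so all these numbers vanish. A vertical prime divisor $V$ is a component of $f^*B'$ for some $B'\in|kB|$ with $k>0$. Hence $0\leq V\cdot\gamma\leq k\,f^*B\cdot\gamma=0$.

\medskip
\emph{Step 2:} For all $a,b\geq 0$, the sheaf $\mcT^{a,b}:=\big((\mcQ^*)^{\otimes a}\otimes\mcQ^{\otimes b}\big)^{**}$ is $\gamma$-semistable of slope zero.

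\medskip
By Step 1, $\mcQ$ has slope zero, and a subsheaf of $\mcQ$ has the same degree as its preimage in $\Omega_X$. So $\mcQ$ is $\gamma$-semistable, and we apply Theorem \ref{tensor}.

\medskip
\emph{Step 3:} Let $A$ be an ample divisor on $X$. There are $a,b\geq 0$ and a vertical divisor $V$ such that $\mcO_X(A-V)$ is a subsheaf of $\mcT^{a,b}$.

\medskip
The sheaf $\mcT^{a,b}$ is locally free on $X^0$, and its restriction to a fiber $F$ is $T_F^{\otimes a}\otimes\Omega_F^{\otimes b}$. If $F$ is very general, one of these bundles contains a big line bundle, and some power of this line bundle contains $\mcO_F(A)$. So
\[
H^0\big(F,\mcT^{a,b}(-A)|_F\big)\neq 0
\]
for some $a,b$ depending on $F$. For fixed $a,b$, this is a closed condition on the point of $S^0$. As there are only countably many pairs $(a,b)$, one of them works for all fibers. By cohomology and base change, $\mcT^{a,b}(-A)$ then has a nonzero section over the preimage in $X^0$ of a dense open subset of $S^0$. As a rational section on $X$, it has only vertical poles. This proves the claim.

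\medskip
The three steps together give $A\cdot\gamma=(A-V)\cdot\gamma\leq 0$. This is impossible, since $\gamma$ is nonzero and movable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
Case (2) follows from Theorem \ref{criterion}, and so does case (1), taking $S$ to be a point. Let us check the examples in (1). The bundles $\mcO_X(\pm K_X)$, and all symmetric and exterior powers of $T_X$, are subbundles of tensor bundles. To say that $T_X$ is big means that $\mcO_{\mbP(T_X)}(1)$ is big. By Kodaira's lemma, some symmetric power of $T_X$ then contains an ample line bundle. If $\mcF$ is a foliation of rank $k$, then $\mcO_X(-K_\mcF)\subset\bigwedge^kT_X$. So a positive multiple of $cK_X-K_\mcF$ defines a subsheaf of a tensor bundle.

In case (3), the base is not uniruled, so the map to it is the maximal rationally connected fibration of $X$. It is therefore almost holomorphic \cite[Section IV.5]{Kol96}. Its fibers are isomorphic to $\mbP^1$, so we are in case (2).

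In case (4), we have $K_X\not\equiv 0$. Suppose that $\gamma$ is a Calabi--Yau class and that $H\cdot\gamma=0$ with $0\neq H\in\Mov(X)$. Then $H$ lies on the boundary of $\Eff(X)$ and spans the line $\gamma^\perp$. This line contains $K_X$. So one of $\pm K_X$ lies on the boundary of $\Eff(X)$, a contradiction.
\end{proof}

\begin{example}\label{cone}
Let $S$ be any smooth projective variety, let $L$ be an ample line bundle on $S$ and let $X=\mbP(\mcO_S\oplus L)$. Let $S_+$ and $S_-$ be the two disjoint sections with normal bundles $L$ and $L^{-1}$. The divisor $S_+$ is nef and big, so $T_{X/S}\cong\mcO_X(S_++S_-)$ is big. Thus $X$ has big tensors. It has finitely many Fourier--Mukai partners even if $S$ has infinitely many.
\end{example}

\begin{corollary}\label{recon}
Let $X$ be as in Theorem \ref{main}, and suppose that $K_X\cdot C\neq 0$ for every rational curve $C\subset X$. Then every Fourier--Mukai partner of $X$ is isomorphic to $X$.

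This applies if $X$ has a surjective morphism with connected fibers onto a smooth projective variety of general type containing no rational curve, and $-K_X$ is relatively ample.
\end{corollary}

\begin{proof}
A partner $Y$ is a K-equivalent model by Theorem \ref{main}. Let $q:W\to Y$ be a shortest sequence of blow ups with smooth centers such that the induced map $p:W\to X$ is a morphism. Suppose that the sequence is not empty. Then $p$ does not factor through the last blow up. By the rigidity lemma, some line in a fiber of the last exceptional divisor is not contracted by $p$. Its image is a rational curve $C$, and $K_X\cdot C=0$ since $p^*K_X\equiv q^*K_Y$. This is excluded. So $Y\to X$ is a morphism. It is small and $X$ is smooth, so it is an isomorphism.

In the situation of the last assertion, Theorem \ref{criterion} applies. Every rational curve lies in a fiber, so it is $K_X$-negative.
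\end{proof}

\section{Models with infinitely many partners}

In this section we prove Theorem \ref{sharp}. For $r\leq 1$ it follows from Theorem \ref{appl}, so it remains to construct examples for $r\geq 2$. As in \cite{Les15}, the partners come from infinitely many flops. Ours are obtained by blowing up two subvarieties in the two possible orders, as in Hironaka's well known construction.

We use two known facts. First, let two smooth projective varieties be related by a standard flop along a $\mbP^1$-bundle whose normal bundle restricts to $\mcO(-1)^{\oplus 2}$ on the fibers. Then they are derived equivalent; see \cite{BO95}, and \cite{BFR} for the version in families. Second, the blow up of $\mbP^2$ at ten very general points has no nontrivial automorphism \cite{Koi88}.

\begin{theorem}
Let $S$ be a smooth projective variety of general type with $\dim S\geq 1$, and let $r\geq 2$. Then some smooth projective variety birational to $S\times\mbP^r$ has infinitely many Fourier--Mukai partners.
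\end{theorem}

\begin{proof}
\emph{Step 1:} The construction.

\medskip
Let $R$ be the blow up of $\mbP^2$ at nine very general points. It contains a countably infinite set of $(-1)$-curves. Let $\Lambda\subset R$ be the preimage of a very general line, and let $I$ be the set of $(-1)$-curves other than the nine exceptional ones. Then $\Lambda$ meets every $e\in I$, and does so transversally. Moreover, the finite sets $\Lambda\cap e$ are pairwise disjoint.

After blowing up $S$, we can choose a surjective morphism $s:S\to\Lambda\cong\mbP^1$. Composing it with a very general automorphism of $\Lambda$, we may assume that $s$ is smooth over all the sets $\Lambda\cap e$. The divisors $D_e:=s^*e$, for $e\in I$, are then nonempty, smooth and pairwise disjoint. Let $X$ be the blow up of $S\times R$ along the graph of $s$. It is birational to $S\times\mbP^2$. Its fiber over $t\in S$ is the blow up $R_t$ of $R$ at $s(t)$, which has no nontrivial automorphism for very general $t$.

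\medskip
\emph{Step 2:} Every $e\in I$ gives a flop $X\dashrightarrow X_e$ over $S$.

\medskip
Let $c:R\to R_e$ be the contraction of $e$ to a point $o$. In $S\times R_e$, consider $\Gamma_0:=S\times\{o\}$ and the graph $\Gamma_e$ of $c\circ s$. Blowing up $\Gamma_0$ and then the strict transform of $\Gamma_e$ gives $X$. Let $X_e$ be the smooth projective variety obtained by blowing up $\Gamma_e$ and then the strict transform of $\Gamma_0$. Over $S\setminus D_e$ the two centers are disjoint, so $X$ and $X_e$ agree there.

Let $z$ be a local equation of $D_e$ and let $(u,v)$ be coordinates at $o$. The ideal of $o$ pulls back to $(z)$. So $c\circ s=(z\alpha,z\beta)$, where we may assume that $\alpha$ is a unit. Replace $u$ and $v$ by $u/\alpha$ and $v-\beta u/\alpha$, and then put $w:=u-z$. The functions $u,v,w$ are part of a system of local coordinates on $S\times R_e$, in which
\[
\Gamma_0=\{u=v=0\},\qquad\Gamma_e=\{w=v=0\}.
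\]
The blow up of the ideal $(v,uw)$ of $\Gamma_0\cup\Gamma_e$ has a family of ordinary double points $v\xi=uw$ parametrized by $D_e$, and $X$ and $X_e$ are its two small resolutions. Hence $X\dashrightarrow X_e$ is a standard flop along a $\mbP^1$-bundle over $D_e$. Its product with $\mbP^{r-2}$ is again a standard flop. So all the varieties $Y_e:=X_e\times\mbP^{r-2}$ are Fourier--Mukai partners of $X\times\mbP^{r-2}$.

Note that for $e\neq e'$ the natural map $\psi:X_e\dashrightarrow X_{e'}$ is not a morphism. Indeed, over a neighbourhood of $D_e$ it is the inverse of the above flop.

\medskip
\emph{Step 3:} The varieties $Y_e$ fall into infinitely many isomorphism classes.

\medskip
Otherwise, infinitely many of them are isomorphic to a fixed one. The morphism $Y_e\to S$ is the maximal rationally connected fibration of $Y_e$, so each of these isomorphisms induces an element of $\Bir(S)$. This group is finite, since $S$ is of general type. Hence there are $e\neq e'$ and an isomorphism $\theta:Y_e\to Y_{e'}$ over $S$.

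Over a very general point $t\in S$, both fibers are identified with $R_t\times\mbP^{r-2}$, and $\theta$ induces an automorphism of this variety. The orbits of the identity component of its automorphism group are the fibers of the projection to $R_t$. So $\theta$ descends to an automorphism of $R_t$, which must be the identity. It follows that the composition
\[
X_e\times\{\mathrm{pt}\}\subset Y_e\xrightarrow{\ \theta\ }Y_{e'}\to X_{e'}
\]
agrees with $\psi$ on a Zariski dense set. Thus $\psi$ is a morphism, contradicting Step 2.
\end{proof}

\end{document}
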